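\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\del}{del}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\title{Short proofs of the thresholds for Tur\'annical hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Allen, B\"ottcher, Hladk\'y and Piguet determined when Tur\'an's theorem
remains true, in the complete graph or in a random graph, if cliques are
forbidden only on a random family of $r$-sets. We give short, self-contained
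proofs of their threshold theorems.

The main one concerns random restrictions in a random graph, and was
originally derived from Schacht's transference theorem. We derive it from a
container lemma with a two-paragraph proof, which measures how far a set is
from being independent after a random set has been added to it. Tur\'an's
theorem for sparse random graphs is obtained as a special case. We also
shorten the proofs of the threshold for the exact problem and of the bound for
graphs in which no $K_r$ meets a given vertex set.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $\mathrm{T}_r(n)$ for the complete $(r-1)$-partite graph on $n$ vertices
whose class sizes differ by at most one, and $t_r(n)$ for its number of edges.
Our starting point is the following classical result.

\begin{theorem}[Tur\'an~\cite{Tur}]\label{thm:turan}
The graph $\mathrm{T}_r(n)$ is the unique $K_r$-free graph on $n$ vertices
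with the largest number of edges.
\end{theorem}

Here a clique is forbidden on each of the $\binom nr$ sets of $r$ vertices.
Allen, B\"ottcher, Hladk\'y and Piguet~\cite{ABHP} showed that most of these
restrictions can be dropped. They introduced the following notions.

\begin{definition}[Tur\'annical]
Let $\cF$ be an $r$-uniform hypergraph on $[n]$. It \emph{detects} a graph
on $[n]$ if one of its hyperedges is a clique of that graph. It is
\emph{Tur\'annical} if it detects all graphs with more than $t_r(n)$ edges.
Given a graph $G$ on $[n]$, it is \emph{$\eps$-Tur\'annical for $G$} if it
detects all subgraphs of $G$ with more than $(1+\eps)\frac{r-2}{r-1}e(G)$
edges.
\end{definition}

Let $\cR^{(r)}(n,p)$ contain each $r$-subset of $[n]$ independently with
probability~$p$. The most general result of~\cite{ABHP}, stated below as
Theorem~\ref{thm:main}, gives the threshold for $\cR^{(r)}(n,p)$ to be
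$\eps$-Tur\'annical for the random graph $G(n,q)$. Its case $p=1$ is already
Tur\'an's theorem for sparse random graphs, due to Conlon and
Gowers~\cite{CG} and Schacht~\cite{Sch}. The proof in~\cite{ABHP} extracts a
uniform version of Schacht's transference theorem from his argument, extends
it to random hypergraphs, and verifies its hypotheses. Constant $q$ is treated
separately with another theorem on random graphs.

Transference has since become easier. The container method of Balogh, Morris
and Samotij~\cite{BMS} and Saxton and Thomason~\cite{ST}, which goes back to
Kleitman and Winston~\cite{KW}, quickly gives the case $p=1$. Short proofs of
container theorems were found by Bernshteyn, Delcourt, Towsner and
Tserunyan~\cite{BDTT}, Nenadov and Pham~\cite{NP}, and Campos and
Samotij~\cite{CS}. One can also reach Theorem~\ref{thm:main} by a union bound
from a counting version of the case $p=1$. Such a version follows from the
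dense model theorem, whose proof Nenadov~\cite{Nen} recently simplified. On
each of these routes, most of the work lies in the general theorem that is
applied.

We prove Theorem~\ref{thm:main} without assuming any such theorem. Its place
is taken by Lemma~\ref{lem:containers}, whose proof consists of one maximal
choice and linearity of expectation. The closest earlier result is Theorem~B
of Campos and Samotij~\cite{CS}, on which the statement is modelled. The idea
of describing a container through a random subset of it, with no hypothesis on
the hypergraph, is theirs. They build containers by an algorithm driven by
occupancy probabilities in the hard-core model, convert these into a lower
bound on the probability that a random subset is independent, and compare that
bound with Janson's inequality. We use instead the expected number of
deletions needed to make a random set independent, a choice we have not seen
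in the literature on containers. With it, the construction involves no
conditioned measure, and a first moment count of edge-disjoint cliques
replaces Janson's inequality.

We also give short proofs of the other two principal results of~\cite{ABHP}.

\smallskip
\noindent\textbf{Organisation.}
Section~\ref{sec:results} contains the statements. Section~\ref{sec:det} is
deterministic, Section~\ref{sec:exact} treats the exact threshold, and
Section~\ref{sec:random} proves Theorem~\ref{thm:main}. That last section
relies only on inequality~\eqref{eq:conc} and Lemma~\ref{lem:super}, both of
which we prove.

\section{Results}\label{sec:results}

The three theorems below are Theorems~2, 7 and~11 of~\cite{ABHP}.

\subsection{Restrictions meeting a fixed set}

Let $t_r(n,m):=t_r(n)$ if $n\le(r-1)m$, and
$t_r(n,m):=\binom n2-nm+(r-1)\binom{m+1}2$ otherwise.

\begin{theorem}\label{thm:ext}
Let $r\ge3$, and let $M$ be a set of $m$ vertices in an $n$-vertex graph $G$
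such that no copy of $K_r$ meets $M$. Then $e(G)\le t_r(n,m)$. If
$n\le(r-1)m$, then equality holds only for $G\cong\mathrm{T}_r(n)$.
\end{theorem}

The proofs in~\cite{ABHP,ABHP2} remove maximum cliques greedily when
$n\le(r-1)m$, and reduce the other range to this one by symmetrisation. We
keep the greedy cliques and observe that one count of non-edges covers both
ranges.

\subsection{Random restrictions}

\begin{theorem}\label{thm:exact}
For constant $p$, the probability that $\cR^{(3)}(n,p)$ is Tur\'annical tends
to $0$ if $p\le1/2$ and to $1$ if $p>1/2$. For each $r>3$ there are $c,C>0$
such that, for $p=p_n$,
\[
\lim_{n\to\infty}\Prob\big(\cR^{(r)}(n,p)\text{ is Tur\'annical}\big)=
\begin{cases}
0&\text{if }p\le cn^{3-r},\\
1&\text{if }p\ge Cn^{3-r}.
\end{cases}
\]
\end{theorem}

In~\cite{ABHP} this is proved by classifying the graphs with more than
$t_r(n)$ edges and enumerating those close to $\mathrm{T}_r(n)$. We avoid both
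steps by noting that an undetected graph of this size differs from a complete
$(r-1)$-partite graph in only $O(n)$ pairs.

\subsection{Random restrictions in random graphs}

In the main theorem the hypergraph and the graph are chosen independently.

\begin{theorem}\label{thm:main}
For $r\ge3$ and $0<\eps<1/(r-2)$ there are $c,C>0$ with the following
property. Let $p=p_n$ and $q=q_n>0$ be probabilities, and put
$\vartheta:=(nq^{(r+1)/2})^{2-r}$. Then
\begin{multline*}
\lim_{n\to\infty}
\Prob\big(\cR^{(r)}(n,p)\text{ is $\eps$-Tur\'annical for }G(n,q)\big)\\
=\begin{cases}
0&\text{if }p\le c\vartheta\text{ and }qn^2\to\infty,\\
1&\text{if }p\ge C\vartheta.
\end{cases}
\end{multline*}
\end{theorem}

The condition $qn^2\to\infty$ is not written in~\cite{ABHP}, but the
$0$-statement is false whenever it fails. Indeed, $G(n,q)$ is then empty with
probability bounded away from zero along a subsequence, and every hypergraph
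is $\eps$-Tur\'annical for the empty graph.

Since $t_r(n)=(\frac{r-2}{r-1}+o(1))\binom n2$, the case $q=1$, applied with
$\eps/2$ and with $2\eps$, shows that for $\eps\le1/(2r)$ the threshold for
detecting all graphs with more than $(1+\eps)t_r(n)$ edges is $n^{2-r}$. This
is Theorem~6 of~\cite{ABHP}.

\subsection{Notation and a tail bound}

We identify graphs on $[n]$ with their edge sets, write $x_+:=\max\{x,0\}$,
and use `a.a.s.' for `with probability tending to~$1$'. Put
$\alpha=\alpha_r:=\frac{r-2}{2(r-1)}$, so that
$\alpha n^2-r\le t_r(n)\le\alpha n^2$.

We use one standard concentration inequality. Let $Z$ be a function of at most
$L$ independent Bernoulli variables $\xi_i$ of mean $p$, and suppose that
changing one variable changes $Z$ by at most~$1$. Then for $0\le\eta\le2$ and
either choice of sign,
\begin{equation}\label{eq:conc}
\Prob\big(\pm(Z-\Exp Z)\ge\eta pL\big)\le\exp(-\eta^2pL/4).
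\end{equation}
To see this, reveal the variables in turn. At step $i$ the conditional
expectation of $Z$ changes by $a_i(\xi_i-p)$, where $a_i\in[-1,1]$ is
determined by the earlier variables. As $e^x\le1+x+x^2$ for $|x|\le1$, we get
$\Exp e^{\lambda(Z-\Exp Z)}\le e^{\lambda^2pL}$ for $|\lambda|\le1$. Now apply
Markov's inequality with $\lambda=\pm\eta/2$.

\section{Deterministic bounds}\label{sec:det}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Put $s:=r-1$. Arrange $\mathrm{T}_r(n)$ in rows of $s$ vertices, the last
possibly shorter, so that the classes are the columns. Each vertex has exactly
one non-neighbour in each earlier row, so there are $\sum_{i\ge1}(n-is)_+$
non-edges. Consequently, in both ranges of $m$,
\[
\binom n2-t_r(n,m)=\sum_{i=1}^m(n-is)_+.
\]

Partition $V(G)$ into $Q_1,Q_2,\dots$, where $Q_i$ is a largest clique among
the vertices not yet used, and is empty once none remain. Let $n_i$ be the
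number of vertices outside $Q_1\cup\dots\cup Q_i$, and let
$b:=\sum_i(|Q_i|-s)_+$. Then $n_i+b\ge(n-is)_+$ for all $i$.

Each of those $n_i$ vertices has a non-neighbour in $Q_i$. If $|Q_i|>s$, then
$M$ avoids $Q_1\cup\dots\cup Q_i$, and each vertex of $M$ has at most $s-1$
neighbours in $Q_i$. It therefore has at least $|Q_i|-s$ further
non-neighbours there. Hence
\[
\binom n2-e(G)\ge\sum_{i\ge1}n_i+mb\ge\sum_{i=1}^m(n_i+b)
\ge\sum_{i=1}^m(n-is)_+,
\]
which is the required bound. If equality holds and $n\le sm$, then the term
$i=m$ gives $b=0$. So $G$ is $K_r$-free, and Theorem~\ref{thm:turan} applies.
\end{proof}

Both threshold proofs use supersaturation~\cite{ES}, in a form due to Balogh,
Bushaw, Collares Neto, Liu, Morris and Sharifzadeh~\cite[Theorem~1.2]{BBC}.
For completeness we include their proof, which builds on one of
F\"uredi~\cite{Fur}, without optimising the constant. Let $\kappa_r(G)$ be the
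number of copies of $K_r$ in $G$. Let $\ell_r(G)$ be the least number of edges
inside the classes of a partition of $V(G)$ into $r-1$ possibly empty classes.

\begin{lemma}[\cite{BBC}]\label{lem:super}
For each $r\ge2$ there is $A=A_r\ge1$ such that every $n$-vertex graph $G$
satisfies
\[
n^{r-2}\big(e(G)+\ell_r(G)-\alpha_rn^2\big)\le A_r\,\kappa_r(G).
\]
\end{lemma}

\begin{proof}
Denote the bracket by $\Phi_r(G)$. We use induction on $r$, starting with
$A_2=2$. Let $r\ge3$, let $v$ be a vertex with neighbourhood $B$, and put
$U:=V(G)\setminus B$. We have $\ell_r(G)\le e(U)+\ell_{r-1}(G[B])$ and
$e(G)+e(U)=e(B)+\sum_{u\in U}\deg u$. Also
$x(n-x)+\alpha_{r-1}x^2\le\alpha_rn^2$ for all real $x$. Taking $x=\deg v$
gives
\[
\Phi_r(G)\le\Phi_{r-1}(G[B])+\sum_{u\in U}(\deg u-\deg v).
\]
Multiply by $(\deg v)^{r-3}$, with $0^0=1$, and sum over $v$. In the resulting
double sum a non-adjacent pair $uv$ contributes
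$(\deg u-\deg v)\big((\deg v)^{r-3}-(\deg u)^{r-3}\big)\le0$. So by induction
\[
\Phi_r(G)\sum_v(\deg v)^{r-3}\le rA_{r-1}\kappa_r(G).
\]
We may assume $\Phi_r(G)>0$. Then $2e(G)>n^2/4$, so by convexity the last sum
is at least $n(n/4)^{r-3}$. Thus $A_r:=4^{r-3}rA_{r-1}$ works.
\end{proof}

\section{The exact threshold}\label{sec:exact}

Throughout this section $\cF=\cR^{(r)}(n,p)$ and $n$ is large. The
$0$-statements use a construction from~\cite{ABHP}.

\begin{proof}[Proof of the $0$-statements of Theorem~\ref{thm:exact}]
Suppose that two vertices $u,v$ and all hyperedges containing both lie within
a set of at most $n/(r-1)$ vertices. Place this set in one class of
$\mathrm{T}_r(n)$ and add the edge $uv$. Every $K_r$ in the resulting graph
contains $u$, $v$ and a vertex of another class, so $\cF$ is not Tur\'annical.

It remains to find such a pair. For $r>3$ let $c:=1/(2r^2)$. By monotonicity
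we may take $p=cn^{3-r}$, and by~\eqref{eq:conc} a fixed pair a.a.s.\ lies in
at most $n/r^2$ hyperedges, which suffices. For $r=3$ we may take $p=1/2$. Fix
$\lfloor n/2\rfloor$ disjoint pairs. Independently, each lies in at most
$n/2-2$ hyperedges with probability $1/2-o(1)$, so a.a.s.\ one of them does.
\end{proof}

\begin{proof}[Proof of the $1$-statements of Theorem~\ref{thm:exact}]
A fixed graph with at least $n^2/p$ copies of $K_r$ escapes detection with
probability at most $e^{-n^2}$. Hence a.a.s.\ $\cF$ detects all such graphs,
and we assume that it does.

Suppose that $G$ is undetected and $e(G)>t_r(n)$. Take a partition
$V_1,\dots,V_{r-1}$ with $\ell:=\ell_r(G)$ edges inside the classes. Call a
non-edge between different classes a \emph{hole}, and let $h$ be the number of
holes. The number of pairs between different classes is
\[
e(G)-\ell+h=\alpha n^2-\frac12\sum_i\Big(|V_i|-\frac n{r-1}\Big)^2\le t_r(n).
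\]
Together with Lemma~\ref{lem:super}, this gives
\begin{equation}\label{eq:holes}
h<\ell\le\frac{An^{4-r}}p+r=O(n)
\qquad\text{and}\qquad
|V_i|=\frac n{r-1}+O(\sqrt n).
\end{equation}
We show that a.a.s.\ $\cF$ has properties which exclude every such $G$.

\smallskip
\noindent\emph{Case $r>3$.}
Let $C:=\max\{2r^2A,r^{r-1}\}$. A.a.s., for all distinct $u,v$ and all
disjoint sets $W_2,\dots,W_{r-1}\subseteq[n]\setminus\{u,v\}$ of size at least
$n/r$, some hyperedge consists of $u$, $v$ and one vertex of each $W_i$.
Indeed, this fails with probability at most
$n^2r^n\exp(-p(n/r)^{r-2})\le n^2r^ne^{-rn}=o(1)$.

Since $\ell>0$, there is an edge $uv$ inside a class, say $V_1$. For $i\ge2$
let $W_i$ consist of the vertices of $V_i$ that lie in no hole.
By~\eqref{eq:holes} we have $h\le n/(2r^2)+r$, so $|W_i|\ge|V_i|-h\ge n/r$.
The hyperedge provided above is then a clique of $G$, a contradiction.

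\smallskip
\noindent\emph{Case $r=3$.}
Write $p=1/2+6\gamma$. The following hold a.a.s.
\begin{enumerate}[label=(\roman*)]
\item For every $u$ and all disjoint $W_1,W_2\subseteq[n]\setminus\{u\}$ of
size at least $\gamma n$, there are at least $\gamma^2n^2/4$ hyperedges
$uw_1w_2$ with $w_i\in W_i$.
\item Every pair lies in at least $(1/2+5\gamma)n$ hyperedges.
\end{enumerate}
Indeed, by~\eqref{eq:conc} each of the at most $n3^n$ instances of~(i) fails
with probability $e^{-\Omega(n^2)}$, and each instance of~(ii) with
probability $e^{-\Omega(n)}$.

If a vertex has at least $\gamma n$ neighbours in its own class, then by the
minimality of $\ell$ it has at least $\gamma n$ in the other. There are only
$O(n)$ holes, so~(i) shows that $G$ is detected. Thus no such vertex exists.

Let $B$ be the set of vertices that lie in at least $2\gamma n$ holes. At most
$\gamma n|B|\le h<\ell$ of the edges inside the classes meet $B$, so one of
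them, $uv$, avoids $B$. Then $u$ and $v$ have at least
$n/2-O(\sqrt n)-4\gamma n>(1/2-5\gamma)n$ common neighbours. By~(ii), one of
these forms a hyperedge with $u$ and $v$, a contradiction.
\end{proof}

\section{The threshold for random graphs}\label{sec:random}

To prove Theorem~\ref{thm:main} we cover the undetected graphs by containers.
A sparse random subgraph of a container can be made undetected by a few
deletions, while a random subgraph of a graph above the Tur\'an density
cannot. This bounds the size of the containers, and a union bound finishes the
proof.

Let $\cI$ be a non-empty family of subsets of an $N$-element set $\Omega$,
closed under taking subsets. For $Y\subseteq\Omega$ define the
\emph{deletion number}
\[
\del(Y):=\min\{|R|\colon R\subseteq Y,\ Y\setminus R\in\cI\}.
\]
Adding an element to $Y$ increases $\del(Y)$ by $0$ or $1$.

\begin{lemma}[containers]\label{lem:containers}
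Let $\delta>0$ and $0<\tau\le1/2$, and let $X$ contain each element of
$\Omega$ independently with probability $\tau$. One can assign to each
$S\subseteq\Omega$ a set $D_S\subseteq\Omega\setminus S$ so that
\begin{enumerate}[label=\textup{(\alph*)}]
\item for every $I\in\cI$ there is $S$ with $|S|\le\tau N/\delta$ and
$S\subseteq I\subseteq S\cup D_S$, and
\item $\Exp\del(D_S\cap X)\le2\delta\tau N$ for every $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\[
f(S):=\Exp\del(S\cup X),\qquad
D_S:=\{x\notin S\colon f(S\cup\{x\})\le f(S)+\delta\}.
\]
Given $I\in\cI$, take an inclusion-maximal $S\subseteq I$ with
$f(S)\ge\delta|S|$. One exists, since the empty set satisfies this inequality.
By maximality $I\setminus S\subseteq D_S$. Since $S\in\cI$, we have
$\del(S\cup X)\le|X|$, so $\delta|S|\le f(S)\le\tau N$. This proves~(a).

For~(b), fix $S$, and for $x\in D_S$ let
\[
\Delta_x:=\del\big(S\cup X\cup\{x\}\big)
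-\del\big((S\cup X)\setminus\{x\}\big)\in\{0,1\}.
\]
This variable is independent of the event $x\in X$, so
$(1-\tau)\Exp\Delta_x=f(S\cup\{x\})-f(S)\le\delta$. Let $R$ be a smallest set
with $(S\cup X)\setminus R\in\cI$. Then $(D_S\cap X)\setminus R\in\cI$, and
each $x\in R\cap D_S$ satisfies $x\in X$ and $\Delta_x=1$. Hence
\[
\Exp\del(D_S\cap X)\le\Exp|R\cap D_S|
\le\sum_{x\in D_S}\tau\,\Exp\Delta_x\le2\delta\tau N.\qedhere
\]
\end{proof}

From now on $\cF=\cR^{(r)}(n,p)$, $k:=\binom r2$ and
$\beta:=2^{-(r+1)(r-2)}$. As $k-1=(r+1)(r-2)/2$, we have
$p/\vartheta=pn^{r-2}q^{k-1}$. Call an $r$-set \emph{active} in a graph if it
is both a hyperedge of $\cF$ and a clique of the graph. Both halves of the
theorem use the following routine estimate.

\begin{lemma}\label{lem:overlap}
Let $X=G(n,\tau)$ be independent of $\cF$, where $pn^{r-2}\tau^{k-1}\le\beta$.
Conditioned on a given $r$-set being active in $X$, the expected number of
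other active sets that share at least two vertices with it is at most $1/2$.
\end{lemma}

\begin{proof}
For $2\le j<r$ we have
$k-\binom j2=\frac12(r-j)(r+j-1)\ge\frac{r-j}{r-2}(k-1)$ and
$p\le p^{(r-j)/(r-2)}$. So the expectation is at most
\[
\sum_{j=2}^{r-1}\binom rj n^{r-j}p\,\tau^{k-\binom j2}
\le\sum_{j=2}^{r-1}\binom rj\beta^{\frac{r-j}{r-2}}
\le2^r\cdot2^{-r-1}.\qedhere
\]
\end{proof}

The $0$-statement is the usual deletion argument, as in~\cite{ABHP}.

\begin{proof}[Proof of the $0$-statement of Theorem~\ref{thm:main}]
Since $\eps<1/(r-2)$, we can choose $0<c\le\beta$ with
$1-6c>(1+\eps)\frac{r-2}{r-1}$. Let $Y$ count the active sets in $G=G(n,q)$.
Then $\Exp Y\le pq^kn^r\le cqn^2$. Two sets that share at most one vertex are
active independently, so Lemma~\ref{lem:overlap} with $\tau=q$ gives
$\Var Y\le\frac32\Exp Y$. As $qn^2\to\infty$, Chebyshev's inequality shows
that a.a.s.\ $Y\le2cqn^2$ and $e(G)\ge qn^2/3$. Deleting one edge from each
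active set then leaves an undetected graph with at least $(1-6c)e(G)$ edges.
\end{proof}

\begin{proof}[Proof of the $1$-statement of Theorem~\ref{thm:main}]
With $A$ from Lemma~\ref{lem:super}, set
\[
\gamma:=\eps/16,\qquad\zeta:=\gamma/A,\qquad\delta:=\zeta\beta/4.
\]
Choose $0<\sigma\le\gamma$ with $\sigma\ln(e/\sigma)\le\gamma^2/8$, and let
$C:=\max\{64/\zeta^2,(\sigma\delta)^{1-k}\}$. Define $\tau$ by
$pn^{r-2}\tau^{k-1}=\beta$. The hypothesis $pn^{r-2}q^{k-1}\ge C$, together
with $p,q\le1$, yields
\begin{equation}\label{eq:par}
\tau\le\sigma\delta q\le\tfrac12,\qquad
pn^{r-2}\ge64/\zeta^2,\qquad q\ge n^{-2/(r+1)}.
\end{equation}
Let $\Omega:=\binom{[n]}2$, let $\cI$ be the family of graphs that $\cF$ does
not detect, and write $\del_\cF$ for the corresponding deletion number. Let
$X=G(n,\tau)$ be independent of $\cF$, and let $\Exp_X$ denote expectation
over $X$ alone.

\begin{claim}\label{cl:dense}
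A.a.s.\ $\cF$ is such that $\Exp_X\del_\cF(D\cap X)\ge\delta\tau n^2$ for
every graph $D$ on $[n]$ with at least $(\alpha+\gamma)n^2$ edges.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:dense}]
Fix $D$, and consider $Z:=\tau^{-k}\,\Exp_X\del_\cF(D\cap X)$ as a function
of~$\cF$. By Lemma~\ref{lem:super}, $D$ has at least $\zeta n^r$ cliques of
size $r$. By Lemma~\ref{lem:overlap}, with probability at least $p\tau^k/2$ a
given one is active in $X$ and shares no edge with another active set. Each
clique for which this happens requires its own deletion from $D\cap X$. Hence
$\Exp Z\ge\zeta pn^r/2$.

Adding a hyperedge to $\cF$ changes $\del_\cF(D\cap X)$ by at most $1$, and
only if that hyperedge is a clique of $X$, which has probability $\tau^k$. So
it changes $Z$ by at most $1$. By~\eqref{eq:conc} and~\eqref{eq:par},
\[
\Prob(Z\le\zeta pn^r/4)\le\exp(-\zeta^2pn^r/64)\le e^{-n^2}.
\]
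Since $\tau^k\zeta pn^r/4=\delta\tau n^2$, the claim follows by summing over
the at most $2^{\binom n2}$ graphs~$D$.
\end{proof}

Fix $\cF$ as in the claim and apply Lemma~\ref{lem:containers}. Since
$2N<n^2$, part~(b) and the claim show that
\[
|D_S|<(\alpha+\gamma)n^2\qquad\text{for every }S.
\]
By~\eqref{eq:par}, the sets $S$ in part~(a) have at most $\sigma qn^2$ edges.

We finish with the union bound used in~\cite{BMS,ST}. Expose $G=G(n,q)$, and
call $S$ \emph{bad} if $|S|\le\sigma qn^2$, $S\subseteq G$ and
$|D_S\cap G|\ge(\alpha+2\gamma)qn^2$. The last two events are independent,
because $D_S$ is disjoint from $S$. By~\eqref{eq:conc}, a given $S$ is
therefore bad with probability at most $q^{|S|}e^{-\gamma^2qn^2/4}$. Moreover,
\[
\sum_{|S|\le\sigma qn^2}q^{|S|}
\le\sigma^{-\sigma qn^2}\sum_{S\subseteq\Omega}(\sigma q)^{|S|}
=\sigma^{-\sigma qn^2}(1+\sigma q)^N
\le\Big(\frac e\sigma\Big)^{\sigma qn^2}\le e^{\gamma^2qn^2/8}.
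\]
As $qn^2\to\infty$ by~\eqref{eq:par}, a.a.s.\ no set is bad. In that case
part~(a) shows that every undetected $I\subseteq G$ satisfies
\[
|I|\le|S|+|D_S\cap G|\le(\alpha+3\gamma)qn^2.
\]
Finally, a.a.s.\ $e(G)=(\frac12+o(1))qn^2$. Since
$\eps\alpha\ge\eps/4=4\gamma$, this gives
\[
(1+\eps)\tfrac{r-2}{r-1}e(G)\ge(\alpha+4\gamma-o(1))qn^2
>(\alpha+3\gamma)qn^2,
\]
and so $\cF$ is $\eps$-Tur\'annical for $G$.
\end{proof}

\end{document}
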